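\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Bs{\operatorname{Bs}}

\begin{document}

\title[Twisted normal bundles via inner projections]{Twisted normal bundles of $K3$ surfaces via inner projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Knutsen's computation of $h^0(\N_{S/\PP^g}(-2))$ for all smooth $K3$ surfaces $S\subset\PP^g$ of genus $g\geq 5$. When $g\geq 6$ and $S$ is cut out by quadrics, a nonzero section leads directly to a threefold of degree $g-1$ containing $S$, and the classification is read off from a hyperplane section of this threefold.
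\end{abstract}

\maketitle

\section{Introduction}

Negative twists of the normal bundle of a projective variety govern the ways in which the variety is a linear section of another one. The twist by $-2$ bears on the uniqueness of such extensions, by work of Wahl \cite{W}; see \cite{CDS} for canonical curves and $K3$ surfaces.

Throughout, $S\subset\PP^g$ is a smooth complex $K3$ surface embedded by a complete linear system $|H|$, with $H^2=2g-2$ and $g\geq5$. We write $\N=\N_{S/\PP^g}$, and call $D\cdot H$ the degree of $D\in\Pic S$. The number $h^0(\N(-2))$ was computed for general $S$ by Ciliberto, Lopez and Miranda \cite{CLM}, and for every $S$ by Knutsen \cite[Prop.~1.4]{Kn}. Our aim is a simpler proof of the latter result:

\begin{proposition}[Knutsen]\label{prop:main}
The number $h^0(\N(-2))$ is $3$ for $g=5$ and $1$ for $g=6$. For $g\geq7$ it is at most $1$, with equality exactly when one of the following holds:
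\begin{itemize}
\item[(I)] $g=7$, and $H\sim 3E+\Gamma_1+\Gamma_2+\Gamma_3$ for an elliptic pencil $|E|$ of degree $3$ and pairwise disjoint lines $\Gamma_i$ with $\Gamma_i\cdot E=1$;
\item[(II)] $g=7$, and $H\sim E_1+E_2+E_3$ for elliptic pencils $|E_i|$ with $E_i\cdot E_j=2$ whenever $i\neq j$;
\item[(III)] $g=7$, and some globally generated $D$ has $D^2=2$, $D\cdot H=6$;
\item[(IV)] $g=8$, and some globally generated $D$ has $D^2=2$, $D\cdot H=6$;
\item[(V)] $g=9$, and $H\sim 2D$ for some $D$ of square $4$;
\item[(VI)] $g=9$, and $H\sim 3E+2\Delta$ for an elliptic pencil $|E|$ and an effective $\Delta$ with $\Delta^2=-2$, $\Delta\cdot E=2$;
\item[(VII)] $g=10$, and $H\sim 3D$ for some $D$ of square $2$.
\end{itemize}
\end{proposition}

The proof in \cite{Kn}, which is the only earlier one we know, is organized by the Clifford index of the hyperplane sections of $S$. When this is at least three, the vanishing comes from the syzygy theorems of Schreyer \cite{Sc} and Voisin \cite{Vo}. Indices one and two are treated genus by genus. This uses results on gaussian maps of curves, on special linear series on $K3$ sections \cite{DM,GL} and on the scrolls containing $S$ \cite{JK}, as well as reductions to general members of moduli spaces.

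We argue from the section instead. If $S$ is cut out by quadrics, a nonzero section of $\N(-2)$ singles out a hyperplane in the space of these quadrics. For $g\geq6$, an induction by inner projection and B\'ezout's theorem shows that the base locus of this hyperplane contains a threefold through $S$ (Lemma \ref{lemma:threefold}). A general hyperplane section of the threefold is a smooth Del Pezzo surface of degree $g-1$. This gives $g\leq10$ at once, and the divisors in (II)--(VII) come from the Picard group of that surface. If $S$ is not cut out by quadrics, one computation on a scroll covers all genera. The only special results on $K3$ surfaces that we need are those of Saint-Donat recalled in \S\ref{sec:prelim}. We use the list of smooth Del Pezzo surfaces, but no classification of threefolds.

\section{Some preliminary results}\label{sec:prelim}

We use the following facts from \cite[2.6, 2.7, 3.2, 6.1, 7.2, 8.1]{SD}.
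\begin{itemize}
\item[(S1)] If $M$ is a nonzero effective divisor on $S$ and $|M|$ has no fixed component, then $|M|$ is base point free. Moreover, either $M^2>0$, or $M\sim kE$ for an elliptic pencil $|E|$ and $h^0(M)=k+1$.
\item[(S2)] An ample line bundle $D$ on $S$ is globally generated unless $D\cdot E=1$ for some elliptic pencil $|E|$.
\item[(S3)] The surface $S\subset\PP^g$ is projectively normal. Its ideal is generated by quadrics unless it carries an elliptic pencil of degree $3$.
\end{itemize}
(The other exception in \cite[Thm.~7.2]{SD} requires a curve of degree zero.) As $H$ is very ample, every elliptic pencil has degree at least $3$.

Now let $X\subset\PP^n$ be any nondegenerate variety; varieties are always integral. Let $W$ be a vector space of quadratic forms vanishing on $X$, with base scheme $\Bs W$. We denote a form, its polarization and the quadric it defines by the same letter. For $p\in X$, let
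\[ W_p=\{Q\in W \;:\; Q(p,\cdot)=0\} \]
be the subspace of quadrics singular at $p$. We call $\dim W/W_p$ the \emph{rank of $W$ at $p$}. It is the codimension of the tangent space to $\Bs W$ at $p$. Its value at a general point of $X$ is denoted by $\rho(W)$.

The next two lemmas are modelled on the bounds of Castelnuovo and Fano for the number of quadrics through a variety, with $\rho(W)$ in place of the codimension. See \cite{Za,Pa} for these bounds and their relatives, and \cite{HK} for the method of iterated inner projections.

\begin{lemma}\label{lemma:bound}
{\rm(i)} Let $p\in X$ and $Q\in W\setminus W_p$. For general $x\in X$, the linear form $Q(x,\cdot)$ is not of the form $Q'(x,\cdot)$ with $Q'\in W_p$. In particular, $\rho(W_p)<\rho(W)$.

{\rm(ii)} One has $\dim W\leq\binom{\rho(W)+1}{2}$.
\end{lemma}

\begin{proof}
(i) We have $Q'(x,p)=0$ for all $x$, whereas $Q(x,p)\neq0$ for general $x\in X$, since $X$ is nondegenerate.

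(ii) We use induction on $\rho=\rho(W)$. If $\rho=0$, then $W=0$, because the singular locus of a quadric is linear. Otherwise, for general $p$, part (i) gives $\dim W=\rho+\dim W_p\leq\rho+\binom{\rho}{2}$.
\end{proof}

\begin{lemma}\label{lemma:threefold}
Let $r\geq2$ and let $X\subset\PP^{r+3}$ be a nondegenerate surface with $\deg X>2r+2$. Assume that $\rho(W)\leq r$ and $\dim W\geq\binom{r+1}{2}-1$.

Then $\rho(W)=r$, and there is a threefold $Y$ of degree at most $r+2$ with $X\subset Y\subset\Bs W$. Near each point of $X$ at which $W$ has rank $r$, the threefold $Y$ is smooth and coincides with $\Bs W$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:bound}(ii) gives $\rho(W)=r$. The last assertion follows from the existence of $Y$, since at such a point $\Bs W$ has a tangent space of dimension three.

Suppose we have a threefold $Y\supset X$ such that
\begin{itemize}
\item[$(*)$] $\deg Y\leq2r+2$, and near a general point $x\in X$ the threefold $Y$ is smooth and contains $\Bs W$.
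\end{itemize}
Then $T_xY=T_x\Bs W$, both being of dimension three, so every member of $W$ vanishes on $Y$ to order at least two along $X$. As $2\deg X>2\deg Y$, B\'ezout's theorem gives $Y\subset\Bs W$.

We construct $Y$ by induction on $r$. If $r=2$, take two members of $W$ meeting transversally at a general point of $X$, and let $Y$ be the component of their intersection containing $X$. It satisfies $(*)$ and has degree at most $4$.

Let $r\geq3$, and let $X'\subset\PP^{r+2}$ be the projection of $X$ from a general point $p\in X$. The projection is birational by the trisecant lemma, so $\deg X'=\deg X-1>2r$. We may view $W_p$ as a space of quadrics containing $X'$. It has dimension $\dim W-r\geq\binom r2-1$, and $\rho(W_p)\leq r-1$ by Lemma \ref{lemma:bound}(i). Induction yields a threefold $Y'\supset X'$ of degree at most $r+1$. Near a general point $x\in X$, the cone over $Y'$ with vertex $p$ is smooth and coincides with $\Bs W_p\subset\PP^{r+3}$.

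Choose $Q\in W\setminus W_p$. By Lemma \ref{lemma:bound}(i), it meets this cone transversally at $x$. The component $Y$ of the intersection that contains $X$ therefore satisfies $(*)$. Hence $Y\subset\Bs W$, and in particular $Y$ is smooth at $p$. The projection from $p$ is injective on $Q\setminus T_pQ$, and $Y$ does not lie in the hyperplane $T_pQ$. Thus $Y$ is projected birationally onto $Y'$, and $\deg Y=\deg Y'+1\leq r+2$.
\end{proof}

\section{The case of a pencil of plane cubics}

In this case we obtain formula \eqref{eq:trig} below as in \cite[Lemma 3.5]{Kn}, from the linear syzygies of a scroll (cf.\ \cite[Lemma 2.7]{KL}). We then avoid the analysis of each genus by intersecting $S$ with subscrolls, in the manner of \cite[Ch.~2]{Re}.

\begin{proposition}\label{prop:cubic}
Assume that $S$ carries an elliptic pencil $|E|$ of degree $3$. Then $h^0(\N(-2))$ is $3$ for $g=5$ and $1$ for $g=6$. For $g\geq7$ it is at most $1$, with equality if and only if {\rm(I)} holds with this $E$.
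\end{proposition}

\begin{proof}
Let $\pi:S\to\PP^1$ be given by $|E|$, and write
\[ \E=\pi_*\O_S(1)=\O(a_1)\oplus\O(a_2)\oplus\O(a_3),\qquad a_1\geq a_2\geq a_3. \]
A general fibre spans a plane, so $\E$ is generically generated by global sections. Hence $a_3\geq0$, and $h^0(\E)=g+1$ gives $\sum a_i=g-2$. The embedding of $S$ factors as $S\subset T:=\PP(\E)\to\PP^g$. Let $\xi$ and $f$ be the tautological and fibre classes of $T$. As $S$ has degree three on the fibres and $K_S=0$, adjunction gives
\[ S\sim-K_T\sim3\xi-(g-4)f. \]
If $a_3=0$, the section $\sigma$ of $T$ given by $\E\to\O(a_3)$ has $\xi\cdot\sigma=0$ and $S\cdot\sigma<0$. It is then a curve of degree zero on $S$, which is absurd. Thus $1\leq a_i\leq g-4$ for all $i$, and $T$ embeds in $\PP^g$ as a smooth rational normal scroll.

The ideal of $T$ is generated by the $2\times2$ minors $m_{ij}$ of a $2\times(g-2)$ matrix whose first row consists of independent linear forms $x_i$. An element of $H^0(\N_{T/\PP^g}|_S(-2))=\Hom(\I_T(2),\O_S)$ sends each $m_{ij}$ to a constant $c_{ij}$. The relations $x_im_{jk}-x_jm_{ik}+x_km_{ij}=0$ give $x_ic_{jk}-x_jc_{ik}+x_kc_{ij}=0$ on $S$. Since $g-2\geq3$, all the $c_{ij}$ vanish. The normal bundle sequence of $S\subset T\subset\PP^g$ now yields
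\begin{equation}\label{eq:trig}
h^0(\N(-2))=h^0(H-(g-4)E)=h^0(\E(4-g))=\#\{i: a_i=g-4\}.
\end{equation}
This is nonzero if and only if $(a_1,a_2,a_3)=(g-4,1,1)$, and it is then $3$ for $g=5$ and $1$ for $g\geq6$. For $g\leq6$ no other type is possible.

Suppose that $g\geq7$ and that the type is $(g-4,1,1)$. The subscroll $\Sigma=\PP(\O(1)^{\oplus2})\sim\xi-(g-4)f$ is a smooth quadric surface, with rulings $f$ and $s=\xi-f$. On it $S$ cuts an effective divisor of class $3s+(7-g)f$. Hence $g=7$, and $S\cap\Sigma=\Gamma_1+\Gamma_2+\Gamma_3$ for lines $\Gamma_i$ of the ruling $s$. Any two of them are equal or disjoint, and $\Gamma_i\cdot E=1$. On $S$ we have $\Gamma_i^2=-2$ and $(\sum\Gamma_i)^2=(H-3E)^2=-6$, so the lines are distinct and (I) holds. Conversely, (I) makes \eqref{eq:trig} nonzero.
\end{proof}

\section{The case of an intersection of quadrics}\label{sec:quadrics}

In this section we assume that $S$ has no elliptic pencil of degree $3$. By (S3), the space $I=H^0(\I_S(2))$ has dimension $\binom{g+2}{2}-(4g-2)=\binom{g-2}{2}$, and we have a surjection
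\begin{equation}\label{eq:gen}
I\otimes\O_S\longrightarrow\N^\vee(2).
\end{equation}
For a subspace $W\subset I$, the generic rank of $W\otimes\O_S\to\N^\vee(2)$ is $\rho(W)$.

\begin{lemma}\label{lemma:criterion}
Let $g\geq6$.
\begin{itemize}
\item[(i)] One has $h^0(\N(-2))\leq1$. If equality holds, then $S$ is the scheme-theoretic intersection of a quadric with a threefold $Y\subset\PP^g$ of degree $g-1$.
\item[(ii)] Equality holds if there are a threefold $Y\supset S$ and a point $y$ such that every member of $I$ vanishing at $y$ vanishes on $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:gen}, the space $H^0(\N(-2))=\Hom(\N^\vee(2),\O_S)$ injects into $I^\vee$. Let $A$ be a subspace of it of dimension $a$, with annihilator $W\subset I$. The map $\N^\vee(2)\to A^\vee\otimes\O_S$ is surjective, because $I\to A^\vee$ is, and it kills the image of $W$. Therefore
\[ \dim W=\tbinom{g-2}{2}-a,\qquad \rho(W)\leq g-2-a. \]
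For $a=2$, Lemma \ref{lemma:bound}(ii) would give $\binom{g-2}{2}-2\leq\binom{g-3}{2}$, that is, $g\leq5$. For $a=1$, Lemma \ref{lemma:threefold} applies with $r=g-3$, as $\deg S=2r+4$, and gives a threefold $Y$ with $S\subset Y\subset\Bs W$. Any $Q\in I\setminus W$ cuts out $S$ on $\Bs W$, hence also on $Y$. In particular, $\deg Y=g-1$.

(ii) The members of $I$ vanishing at $y$ form a subspace $W$ of codimension at most one, and $\rho(W)\leq g-3$ because $S\subset Y\subset\Bs W$. The cokernel of $W\otimes\O_S\to\N^\vee(2)$ thus has positive rank. By \eqref{eq:gen} it is a quotient of $\O_S$, so it equals $\O_S$.
\end{proof}

\begin{lemma}\label{lemma:56}
The number $h^0(\N(-2))$ is $3$ for $g=5$ and $1$ for $g=6$.
\end{lemma}

\begin{proof}
For $g=5$, both bundles in \eqref{eq:gen} have rank three, so $\N(-2)\simeq\O_S^{\oplus3}$. For $g=6$, dualizing \eqref{eq:gen} gives
\[ 0\longrightarrow\N(-2)\longrightarrow\O_S^{\oplus6}\longrightarrow\G\longrightarrow0, \]
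with $\G$ a globally generated bundle of rank two. By Lemma \ref{lemma:criterion}(i), it suffices to show that $h^0(\G)\leq5$. The Euler and normal bundle sequences give $c_1(\G)=H$ and $c_2(\G)=c_2(S)-2H^2=4$. A general section of $\G$ therefore vanishes on a set $Z$ of four points, and yields
\[ 0\longrightarrow\O_S\longrightarrow\G\longrightarrow\I_{Z/S}(1)\longrightarrow0. \]
A line containing $Z$ would lie in every quadric through $S$, hence in $S$, and $\I_{Z/S}(1)$ would not be globally generated. So $Z$ spans at least a plane, and $h^0(\G)\leq1+4$.
\end{proof}

For $g\geq7$ we consider three purely numerical conditions on $\Pic S$:
\begin{itemize}
\item[(a)] some class $D$ has $D^2=2$ and $D\cdot H=6$;
\item[(b)] $g=9$ and $H\sim2D$ for some class $D$;
\item[(c)] $g=7$ and $H\sim E_1+E_2+E_3$, where $E_i^2=0$ and $E_i\cdot E_j=2$ for $i\neq j$.
\end{itemize}
To derive them, we describe divisors on the threefold as monodromy invariants on a Del Pezzo surface. This is a classical device, cf.\ \cite{Mo,Pr}.

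\begin{proposition}\label{prop:necessary}
If $g\geq7$ and $h^0(\N(-2))\neq0$, then {\rm(a)}, {\rm(b)} or {\rm(c)} holds.
\end{proposition}

\begin{proof}
Let $Y$ be as in Lemma \ref{lemma:criterion}(i). It is smooth along the smooth ample Cartier divisor $S$, so it has finitely many singular points, and a general hyperplane section $F$ is smooth. Let $h$ be the hyperplane class of $F$. We view $S$ and $F$ inside a resolution $\widetilde Y\to Y$ that is an isomorphism over the smooth locus. There $S\sim2F$, whence
\begin{equation}\label{eq:double}
L|_S\cdot L'|_S=2\,(L|_F\cdot L'|_F)\qquad\text{for }L,L'\in\Pic\widetilde Y.
\end{equation}
Let $\Lambda$ be the image of $\Pic\widetilde Y$ in $\Pic F$. If $L|_F=0$, then $L|_S=0$ by \eqref{eq:double} and the Hodge index theorem. So $L|_F\mapsto L|_S$ defines a homomorphism $j:\Lambda\to\Pic S$, which sends $h$ to $H$ and doubles intersection numbers.

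The class $K_{\widetilde Y}+2F$ restricts to $0$ on $S$ and to $K_F+h$ on $F$. Again by \eqref{eq:double} and the Hodge index theorem, $K_F+h$ is numerically trivial. Thus $F$ is a Del Pezzo surface of degree $g-1$, and $h=-K_F$. Consequently, either $F\simeq\PP^1\times\PP^1$ and $g=9$, or $F$ is the blow-up of $\PP^2$ at $n=10-g$ points in general position, with $0\leq n\leq3$.

\smallskip
\emph{Claim. For each reduced $B\in|h|$ there is a group $G_B$ of isometries of $\Pic F$ whose lattice of invariants is generated by $\Lambda$ and the components of $B$.}
\smallskip

Indeed, $F$ spans a $\PP^{g-1}$ and $h^0(-K_F)=g$, so $B$ is the base scheme of a pencil of hyperplane sections of $Y$ containing $F$. Let $\F\to U\subset\PP^1$ be the family of its smooth members, and let $G_B$ be its monodromy group on $\Pic F$. The fibres have $h^1(\O)=h^2(\O)=0$, so the relative Picard scheme is a disjoint union of finite \'etale covers of $U$, and its sections correspond to the invariant classes. A point of $B$ gives a section of $\F\to U$, so the sections of the Picard scheme all come from line bundles on $\F$ (see \cite[Ch.~8]{BLR} for both facts). The invariants are therefore the image of $\Pic\F$. The smooth members avoid the singular points of $Y$, so $\F$ maps to $\widetilde Y$, and this map is an open immersion outside $B\times U$. Hence $\Pic\F$ is generated by the pullback of $\Pic\widetilde Y$ and the components of $B\times U$. This proves the claim.

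Write $G=G_B$ for a fixed smooth irreducible $B$. As $h\in\Lambda$, we have $\Lambda=(\Pic F)^G$. If $F\simeq\PP^1\times\PP^1$, then $h/2$ is invariant, and $j(h/2)$ gives (b).

Otherwise, let $\ell$ be the pullback of a line and $e_1,\dots,e_n$ the exceptional curves. If $\ell\in\Lambda$, then $j(\ell)$ gives (a). Suppose instead that some $\gamma\in G$ sends $\ell$ to $\ell'=d\ell-\sum b_ie_i\neq\ell$. From $\ell'\cdot h=3$ and $\ell'^2=1$ we get $\sum b_i=3(d-1)$ and $\sum b_i^2=d^2-1$. Hence $d\neq1$, and the Cauchy--Schwarz inequality $9(d-1)^2\leq n(d^2-1)$ forces
\[ n=3,\qquad \ell'=2\ell-e_1-e_2-e_3. \]
The same computation shows that every isometry fixing $h$ sends $\ell$ to $\ell$ or $\ell'$.

For $i=1,2,3$, apply the claim to $B=e_i+R$, where $R$ is the strict transform of an irreducible cubic through the three points with a node at the $i$th. The group $G_B$ has invariants $\Lambda+\ZZ e_i$. It fixes $h$ and $e_i$, and $\ell\cdot e_i\neq\ell'\cdot e_i$, so it fixes $\ell$. Therefore $\ell-k_ie_i\in\Lambda$ for some integer $k_i$. This class is fixed by $\gamma$, so
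\[ 1=(\ell-k_ie_i)\cdot\ell=(\ell-k_ie_i)\cdot\ell'=2-k_i. \]
Thus the three classes $\ell-e_i$ lie in $\Lambda$. Their sum is $h$, and $E_i=j(\ell-e_i)$ gives (c).
\end{proof}

For the converse we need the classes in (a) and (c) to define morphisms.

\begin{lemma}\label{lemma:free}
Let $g\geq7$.
\begin{itemize}
\item[(i)] If $E^2=0$ and $0<E\cdot H\leq4$, then $|E|$ is an elliptic pencil of degree $4$.
\item[(ii)] If $D^2=2$ and $D\cdot H=6$, then $D$ is globally generated.
\end{itemize}
\end{lemma}

\begin{proof}
Elliptic pencils have degree at least $4$ by assumption, and effective divisors of positive square have degree at least $5$ by the Hodge index theorem. Since $h^0(E)\geq2$, applying (S1) to the moving part of $|E|$ proves (i).

The moving part $M$ of $|D|$ is base point free and has $h^0(M)\geq3$. If $M\neq D$, then $M\cdot H\leq5$, so $M^2>0$ by (S1). The Hodge index theorem then gives $M^2=2$, $M\cdot H=5$ and $H^2=12$. But now $H-2M$ has square $0$ and degree $2$, contradicting (i).
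\end{proof}

\begin{proposition}\label{prop:sufficient}
If $g\geq7$ and {\rm(a)}, {\rm(b)} or {\rm(c)} holds, then $h^0(\N(-2))=1$.
\end{proposition}

\begin{proof}
We find $Y$ and $y$ as in Lemma \ref{lemma:criterion}(ii).

In case (a), $|D|$ defines a morphism $\varphi:S\to\PP^2$ of degree two, by Lemma \ref{lemma:free}(ii). For general $t\in\PP^2$, let $\lambda_t\subset\PP^g$ be the line joining the two points of $\varphi^{-1}(t)$. As $S$ is not covered by lines, the $\lambda_t$ sweep out a threefold $Y\supset S$. Fix a general $t_0$ and a point $y\in\lambda_{t_0}\setminus S$. If $Q\in I$ vanishes at $y$, then it contains $\lambda_{t_0}$. The preimage of a general line $m$ through $t_0$ is a smooth curve $C$ of genus $2$ and degree $6$. The rank two bundle $\varphi_*\O_C(1)$ on $m$ has Euler characteristic $5$, hence degree $3$. So the $\lambda_t$ with $t\in m$ sweep out an irreducible surface of degree at most $3$. This surface meets $Q$ at least in the curve $C\cup\lambda_{t_0}$ of degree $7$, and therefore lies in $Q$. Varying $m$, we get $Y\subset Q$.

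In case (b), $D$ is globally generated by (S2), as no elliptic pencil has degree $2$, and $h^0(D)=4$. In case (c), the $|E_i|$ are elliptic pencils by Lemma \ref{lemma:free}(i). We obtain a morphism $\varphi:S\to V\subset\PP^g$ with $\varphi^*\O(1)=H$, where $V$ is the $2$-Veronese image of $\PP^3$, respectively the Segre image of $(\PP^1)^3$. In both cases $\deg V=g-1$. The cycle $\varphi_*S$ has degree $4$ in $\PP^3$, respectively tridegree $(2,2,2)$, and in case (b) its support is not a plane. So the class of the surface $\varphi(S)$ is either twice or once the hyperplane class of $V$.

In the first event, $\varphi(S)$ spans $\PP^g$. Then $\varphi$ is the given embedding up to a change of coordinates, and we set $Y=V$. In the second, $\varphi(S)$ spans a hyperplane. Then $\varphi$ is the projection of $S$ from a point, and we let $Y$ be the cone over $\varphi(S)$ with that vertex. Either way $S\subset Y$ and $\deg S=2\deg Y$. By B\'ezout's theorem, a quadric containing $S$ and a point $y\in Y\setminus S$ contains $Y$.
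\end{proof}

\section{Proof of Proposition \ref{prop:main} and concluding remarks}

It remains to compare the two cases and to match (a)--(c) with the list.

\begin{lemma}\label{lemma:disjoint}
Let $g\geq7$. If {\rm(a)}, {\rm(b)} or {\rm(II)} holds, then $S$ has no elliptic pencil of degree $3$.
\end{lemma}

\begin{proof}
Let $|E|$ be such a pencil. In case (b) all degrees are even, a contradiction. In case (II) the pencils $|E_i|$ have degree $4$, so they differ from $|E|$; then $E\cdot E_i\geq2$ and $E\cdot H\geq6$.

In case (a), the classes $D$ and $H-D$ have squares $2$ and $2g-12$, and degrees $6$ and $2g-8$. All of these are positive, so both classes meet $E$ positively. As $E\cdot H=3$, one of the two, say $M$, has $M\cdot E=1$. Then $\Gamma=M-(\frac12M^2+1)E$ satisfies $\Gamma^2=-2$ and $\Gamma\cdot E=1$, so it is effective by Riemann--Roch. But its degree is $0$ or $7-g$, whereas $H$ is ample.
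\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Proposition \ref{prop:cubic} and Lemmas \ref{lemma:criterion}(i) and \ref{lemma:56} give the values for $g=5,6$ and the bound $h^0(\N(-2))\leq1$ for $g\geq7$. Assume from now on that $g\geq7$.

In case (I) equality holds by Proposition \ref{prop:cubic}. Case (II) implies (c), and (V) is (b). Each of (III), (IV), (VI) and (VII) implies (a), with $D=E+\Delta$ in (VI). By Lemma \ref{lemma:disjoint}, the surfaces in (II)--(VII) satisfy the assumption of \S\ref{sec:quadrics}, so equality holds by Proposition \ref{prop:sufficient}.

Conversely, let $h^0(\N(-2))=1$. If $S$ has an elliptic pencil of degree $3$, then Proposition \ref{prop:cubic} gives (I). Otherwise Proposition \ref{prop:necessary} gives (a), (b) or (c). Condition (b) is (V), and (c) yields (II) by Lemma \ref{lemma:free}(i). Assume (a). The Hodge index theorem gives $g\leq10$, with $H\sim3D$ if $g=10$, which is (VII). For $g=7,8$ we obtain (III) and (IV) from Lemma \ref{lemma:free}(ii). For $g=9$, set $E=H-2D$ and $\Delta=3D-H$. Then
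\[ H\sim3E+2\Delta,\quad E^2=0,\quad E\cdot H=4,\quad \Delta^2=-2,\quad \Delta\cdot E=\Delta\cdot H=2. \]
Thus $|E|$ is an elliptic pencil by Lemma \ref{lemma:free}(i), and $\Delta$ is effective by Riemann--Roch. This is (VI).
\end{proof}

\begin{remark}
By Lemma \ref{lemma:criterion}(i), every surface in (II)--(VII) is a quadric section of a threefold of degree $g-1$ with at most isolated singularities. For the general surface in each case, such a threefold is described explicitly in \cite[\S1]{Kn}.
\end{remark}

\begin{remark}
Cases (III), (IV), (VI) and (VII) are the single condition (a) for $g=7,8,9,10$. In particular, the surfaces of genus $9$ treated in \cite[Lemma 4.11]{Kn}, which satisfy (a) but not (VI), do not exist, and case (c) of \cite[Prop.~5.1]{Kn} is empty. This does not affect the validity of those statements.
\end{remark}

\end{document}
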